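\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheoremstyle{upright}{\medskipamount}{\medskipamount}{}{}{\bfseries}{:}{ }{}
\theoremstyle{upright}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{pf}[1][Proof]
 {\par\medskip\noindent{\bf #1:} }{\ $\blacksquare$\par\medskip}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\av}{\operatorname{av}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\begin{center}
{\LARGE\bf On extremal discs, complex automorphisms\\[2mm]
and the Kobayashi pseudometric}\\[4mm]
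Claude. Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
{\bf Abstract}\\
We give a short proof of the theorem, stated by Bogomolov, Kamenova, Lu and
Verbitsky, that an automorphism of infinite order forces the Kobayashi
pseudometric of a projective manifold to degenerate at every point. The original
argument depends on a lemma about iterates which has counterexamples. We use no
dynamics, and show instead that a compact K\"ahler manifold whose pseudometric is
nondegenerate somewhere is of general type. The proof simplifies an argument of
Qin and Tian with extremal discs: an application of the maximum principle lets
the ordinary area take the place of their boundary energy.
\end{quote}

\tableofcontents

\section{Introduction}

Kobayashi proved that a compact hyperbolic manifold has finitely many
automorphisms. The main theorem of Bogomolov, Kamenova, Lu and Verbitsky
\cite[Theorems 1.2 and 4.11]{BKLV} asserts that, on a projective manifold, an
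automorphism of infinite order rules out hyperbolicity even at a single point.

Write $d_M$ for the Kobayashi pseudometric of a compact complex manifold $M$.
The sets $M_x=\{y\in M\mid d_M(x,y)=0\}$ are the fibers of the {\bf Kobayashi
quotient map}. The Kobayashi--Royden pseudonorm is {\bf Voisin-degenerate} at $x$
if discs of radii tending to infinity can be mapped holomorphically to $M$, with
derivative of length one at the centre, so that the images of the centres tend
to $x$. A {\bf Brody curve} is a nonconstant holomorphic map $\C\to M$ with
bounded derivative. In Section~\ref{S_aut} we prove the theorem of \cite{BKLV},
with ``projective'' relaxed to ``K\"ahler''.

\begin{theorem}\label{main}
Suppose that a compact K\"ahler manifold $M$ admits an automorphism of infinite
order, and let $x$ be any point of $M$. Then the Kobayashi--Royden pseudonorm is
Voisin-degenerate at $x$, and $M_x$ is a connected set containing a Brody curve.
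In particular, $M_x\neq\{x\}$.
\end{theorem}

The argument in \cite{BKLV} rests on its Lemma 4.10, which is false; see
Remark~\ref{gap}. We deduce Theorem~\ref{main} from the next statement, proved
in Section~\ref{S_big}. It is the K\"ahler case of the birational form of
Kobayashi's conjecture mentioned in \cite[Remark 2.13]{BKLV}.

\begin{theorem}\label{big}
Let $(M,\omega)$ be a compact K\"ahler manifold and $D$ the unit disc. Suppose
that there are a nonempty open set $V\subset M$ and a number $R$ such that
\begin{equation}\label{bound}
|\phi'(0)|^2_\omega\leq R\quad
\text{for every holomorphic $\phi\colon D\to M$ with $\phi(0)\in V$.}
\end{equation}
Then $M$ is of general type.
\end{theorem}

The method comes from OpenAI's proof that hyperbolic K\"ahler manifolds have
ample canonical bundle \cite{O}. One maximizes $|\phi'(0)|^2$ minus a weighted
area and a multiple of the area, varies the extremal disc along a frame which is
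orthonormal on the boundary, and compares it with the constant disc. (Such frames
were used earlier by Du, Guo and Xie; see the account in \cite{Z}.) Zhang
\cite{Z} proved Theorem~\ref{big} for nef $K_M$, assuming the bound at one point
only. Li, Sun, Wang and Zhou \cite{LSWZ} prevented bubbling by adding the Green
energy of the area measure to the functional. Both papers construct the
variations by a theorem of Forstneri\v c, as we do.

The closest work is that of Qin and Tian \cite{QT}. They prove a Schwarz lemma
for the scalar curvature of a Hermitian metric $g$, test it against Gauduchon
metrics, and apply a theorem of Boucksom. Their Theorem B concerns spaces with a
generically finite map to a hyperbolic space, but in their outline
\cite[\S1.4]{QT} hyperbolicity enters through a bound like \eqref{bound}. We
therefore regard Theorem~\ref{big} as implicit in their work, which provides the
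only earlier valid route to Theorem~\ref{main} that we know.

Our proof has the same three steps. Its contribution is a simpler proof of the
Schwarz lemma, in Section~\ref{S_discs}. When $g$ is not K\"ahler, the second
variation of its area contains a term of uncontrolled sign. For this reason
\cite{QT} replaces the area by the Dirichlet energy of the harmonic extension of
the boundary values, for an embedding $M\subset\R^N$. That requires a study of
$H^{1/2}$ boundary traces, estimates recovering the area from the energy, and a
second variation bound for the energy. We need none of these. We measure area
with the K\"ahler form $\omega$, although the frame is orthonormal for $g$, and
control the mismatch by the maximum principle (Lemma~\ref{frame}). We also treat
the Green energy as a squared Hilbert norm, so that each property needed of it
takes a few lines. No compactness theorem for stable curves, disc envelope or
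criterion for uniruledness is used. Our constant in the Schwarz lemma is weaker
than that of \cite{QT}, which does not affect the application.

\section{Preliminaries}

Throughout, $(M,\omega)$ is a compact connected K\"ahler manifold of dimension
$n\geq1$, and $dd^c=\frac{i}{2\pi}\partial\bar\partial$. We identify a real form
$\eta=\frac{i}{2\pi}\sum\eta_{j\bar k}\,dz_j\wedge d\bar z_k$ with the Hermitian
form $(\eta_{j\bar k})$, and write $\eta(s)$ for $\eta(s,s)$. For a Hermitian
metric $g$, the form $\kappa_g=dd^c\log\det(g_{j\bar k})$ represents $c_1(K_M)$.

A {\bf disc} is a holomorphic map $D\to M$. Integrals over plane domains are
taken with respect to $dx\,dy/\pi$. Let $D_r=\{|z|<r\}$, and let $\av_r w$ be the
mean of $w$ on $\partial D_r$; for $r=1$ we use radial limits. For $w$ smooth on
$D$ and $r<1$, Green's formula gives
\begin{equation}\label{green}
\av_r w-w(0)=\int_{D_r}\log\frac{r^2}{|z|^2}\;w_{z\bar z},
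\qquad \frac{d\,\av_r w}{d\log r^2}=\int_{D_r}w_{z\bar z}.
\end{equation}

\begin{definition}
A real $(1,1)$-class is {\bf pseudoeffective} if it contains a closed current
$\Theta\geq0$, and {\bf big} if it contains one with $\Theta\geq\epsilon\omega$
for some $\epsilon>0$. The manifold $M$ is {\bf of general type} if $c_1(K_M)$
is big.
\end{definition}

The pseudoeffective cone is closed. A K\"ahler manifold of general type is
projective, and its automorphism group is finite by Matsumura's theorem
\cite{Ma}. We also quote four general results, none of which concerns
hyperbolicity or automorphisms.

\begin{theorem}[mean value inequality, {\cite[Lemma 4.3.1]{MS}}]\label{mean}
There are $\epsilon_0,C_0>0$ such that every holomorphic $\phi\colon D_r\to M$
of area $a=\int_{D_r}\omega(\phi')<\epsilon_0$ satisfies
$\omega(\phi'(0))\leq C_0a/r^2$.
\end{theorem}

\begin{theorem}[Forstneri\v c, {\cite[Theorem 1.2]{F}}]\label{chart}
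If a disc extends continuously to $\overline D$, then its graph over
$\overline D$ has a Stein neighbourhood in $\C\times M$ which is biholomorphic,
over $\C$, to an open set $\Omega\subset\C\times\C^n$ with convex fibers.
\end{theorem}

Such an $\Omega$ has the homotopy type of an open subset of $\C$. Being Stein
with $H^2(\Omega,\R)=0$, it carries a global potential for every closed real
$(1,1)$-form.

\begin{theorem}[Wiener--Masani, {\cite[Theorem 7.13]{WM}}]\label{factor}
Let $G$ be a continuous function on $\partial D$ with values in positive definite
Hermitian matrices. There is a holomorphic matrix function $S$ on $D$, with $S$
and $S^{-1}$ bounded, such that $S^*GS=I$ almost everywhere on $\partial D$.
\end{theorem}

\begin{theorem}[Boucksom, \cite{Bo}]\label{volume}
Let $\Theta$ be a closed positive $(1,1)$-current on $M$, with absolutely
continuous part $\Theta_{ac}$. If $\int_M\Theta_{ac}^n>0$, then the class of
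$\Theta$ is big.
\end{theorem}

\section{Extremal discs and a Schwarz lemma}\label{S_discs}

This section is devoted to the following estimate.

\begin{theorem}\label{schwarz}
Assume \eqref{bound}. Let $g$ be a Hermitian metric on $M$, and let
$\theta\geq\kappa_g$ be a smooth closed real $(1,1)$-form with pseudoeffective
class. Then at every point of $V$,
\[
(g^n/\omega^n)^{1/n}\cdot\max_M\tr_g\theta\ \geq\ ne^{-R/n}.
\]
\end{theorem}

We prove it at the end of the section. Choose a quasi-plurisubharmonic function
$v\leq0$ with $\theta+dd^cv\geq0$. By continuity it is enough to treat a point
$x\in V$ with $v(x)>-\infty$, which we now fix. The letter $C$ denotes positive
constants depending only on $M,\omega,g,\theta$.

Let $H=W^{1,2}_0(D)$ be the completion of $C_c^\infty(D,\C)$ in the conformally
invariant norm $(\int_D|w_z|^2)^{1/2}$. Write $\|\cdot\|$ and
$\langle\cdot,\cdot\rangle$ for the norm and the inner product of the dual space
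$H'$ of distributions. If $m\in H'\cap L^1$ and $w\in H$ is bounded, the value of
$m$ on $w$ is $\int_D wm$, by bounded approximation. We have
\begin{equation}\label{hilbert}
\|a_z\|^2\leq\int_D|a|^2,\qquad
\langle m,w_{z\bar z}\rangle=-\int_D wm
\end{equation}
for $a\in L^2$ and for real $m,w$ as above. The first formula is the
Cauchy--Schwarz inequality. The second holds because $w$ is the Riesz
representative of $-w_{z\bar z}$.

For a disc $\phi$ with area density $m=\omega(\phi')$, put
\[
A(\phi)=\int_D m,\qquad B(\phi)=\|m\|^2,\qquad
T(\phi)=\int_D\log\frac1{|z|^2}\;\theta(\phi').
\]
Thus $B$ is the Green energy of $m$. Let $\cD$ be the set of discs with
$\phi(0)=x$ and $A+B<\infty$. For $\delta>0$, define on $\cD$
\[
F(\phi)=\omega(\phi'(0))-T(\phi),\qquad F_\delta=F-\delta(A+B).
\]
The restrictions $\phi_r(z)=\phi(rz)$, $0<r<1$, satisfy
\begin{equation}\label{restrict}
B(\phi_r)\leq B(\phi),\qquad |T(\phi)-T(\phi_r)|\leq CA(\phi)\log(1/r).
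\end{equation}
For the first inequality, rescale the test functions. For the second, compare
the weights $\log(1/|z|^2)$ and $\log^+(r^2/|z|^2)$.

The sum of $v\circ\phi$ and a potential of $\phi^*\theta$ is subharmonic, so
\eqref{green} gives $v(x)\leq\av_r(v\circ\phi)+T(\phi_r)\leq T(\phi_r)$. Hence
$F$ is bounded above on $\cD$, by $R-v(x)$.

\begin{lemma}\label{exist}
The functional $F_\delta$ attains its maximum on $\cD$. Every maximizing disc
extends continuously to $\overline D$.
\end{lemma}

\begin{pf}
Along a maximizing sequence, $A+B$ is bounded. For $a\in D$ and
$0<\epsilon<d=1-|a|$, the function
$\min\{1,\log^+(d/|z-a|)/\log(d/\epsilon)\}$ has squared norm
$1/(2\log(d/\epsilon))$ in $H$. Testing $m$ against it gives
\[
\Big(\int_{|z-a|<\epsilon}m\Big)^2\leq\frac{B}{2\log(d/\epsilon)}.
\]
By Theorem~\ref{mean}, the derivatives of the sequence are locally uniformly
bounded, so a subsequence converges locally uniformly with its derivatives. The
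functionals $A$ and $B$ are lower semicontinuous, as suprema of continuous ones,
and $F$ converges to its value at the limit by \eqref{restrict}. The limit is
therefore a maximizer.

For any maximizer $\phi$, the inequality $F_\delta(\phi_r)\leq F_\delta(\phi)$
and \eqref{restrict} give
\[
\delta\int_{D\setminus D_r}m\leq F(\phi)-F(\phi_r)=O(1-r)\qquad(r\to1).
\]
Theorem~\ref{mean}, applied on the disc of centre $z$ and radius $1-|z|$, yields
$|\phi'(z)|_\omega=O((1-|z|)^{-1/2})$. This bound is integrable along radii, so
$\phi_r$ converges uniformly on $\overline D$.
\end{pf}

Fix a maximizer $\phi$. By Theorem~\ref{chart} we can write
$\phi(z)=\Phi(z,h(z))$. Here $\Phi\colon\Omega\to M$ is holomorphic and is an open
embedding on each fiber, and $h\colon\overline D\to\C^n$ is continuous and
holomorphic in $D$. Since $A(\phi)<\infty$, we have $h'\in L^2$.

This chart identifies $\phi^*TM$ with $\overline D\times\C^n$. By
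Theorem~\ref{factor}, this bundle has a holomorphic frame $s_1,\dots,s_n$ over
$D$, bounded together with its dual frame, which is $g$-orthonormal almost
everywhere on $\partial D$. Put
\[
e_j=zs_j,\qquad Q=\sum_j\omega(e_j),\qquad \tau=(\tr_g\omega)\circ\phi.
\]
Then $Q$ is bounded, and $Q=\tau$ almost everywhere on $\partial D$.

\begin{lemma}\label{frame}
We have $e_j'\in L^2$ and $\int_DQ_{z\bar z}\leq C(1+A(\phi))$.
\end{lemma}

\begin{pf}
Let $p\geq0$ be the Green potential of $m$, so that $p_{z\bar z}=-m$ and
\[
\av_rp=\int_D\min\Big\{\log\frac1{r^2},\log\frac1{|z|^2}\Big\}\,m
\leq 2A(\phi)\log(1/r).
\]
Let $\xi$ be a section of $\phi^*T^*M$ for which the $\xi(s_j)$ are constants
with $\sum|\xi(s_j)|^2=1$. It is holomorphic and nowhere zero. The Chern
curvature of $g$ is bounded, so $(\log|\xi|_g^2)_{z\bar z}\geq-Cm$. Thus
$\log|\xi|^2_g-Cp$ is subharmonic and bounded above, and its radial upper limits
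are at most $0$ almost everywhere. By the maximum principle it is nonpositive.
By homogeneity,
\[
|\xi|_g^2\leq e^{Cp(z)}\sum_j|\xi(s_j(z))|^2
\]
for every covector $\xi$ at $\phi(z)$. Summing over an $\omega$-orthonormal
basis of covectors, we obtain $Q\geq|z|^2e^{-Cp}\tau$, and hence
\[
Q\geq\tau-C(p+1-|z|^2).
\]
Also $|\tau_{z\bar z}|\leq Cm$, so \eqref{green} gives
$\av_1\tau-\av_r\tau\leq CA(\phi)\log(1/r)$. As $\av_1Q=\av_1\tau$, it follows
that
\[
\av_1Q-\av_rQ\leq C(1+A(\phi))\log(1/r).
\]
By \eqref{green} and the mean value theorem, there are radii $r_k\to1$ with
\begin{equation}\label{flux}
\int_{D_{r_k}}Q_{z\bar z}\leq C(1+A(\phi)).
\end{equation}

In the chart, $\omega$ is given on the fibers by a smooth positive definite
matrix, evaluated at $(z,h(z))$, and the $e_j$ are bounded and holomorphic.
Differentiating $Q$ and applying Cauchy--Schwarz, we find $c_1,c_2>0$, depending
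on the chart and the frame, with
\[
c_1\sum|e_j'|^2-c_2(1+|h'|^2)\leq Q_{z\bar z}
\leq c_2\Big(1+|h'|^2+\sum|e_j'|^2\Big).
\]
The left inequality and \eqref{flux} give $e_j'\in L^2$. Then $Q_{z\bar z}$ is
integrable, and we may pass to the limit in \eqref{flux}.
\end{pf}

For small $t\in\C$, consider the discs $\phi_{j,t}(z)=\Phi(z,h(z)+te_j(z))$, all
centred at $x$. For a functional $X$, put
$\cL X=\sum_j\partial_t\partial_{\bar t}X(\phi_{j,t})|_{t=0}$.

\begin{lemma}\label{variation}
The discs $\phi_{j,t}$ belong to $\cD$, the functionals $F,A,B$ are smooth in $t$
along them, and
\[
\cL F\geq\sum_j\omega(s_j(0))-\max_M\tr_g\theta,\qquad
\cL(A+B)\leq C(1+A(\phi)).
\]
\end{lemma}

\begin{pf}
Write $\Phi^*\omega=dd^c\rho$ and $\Phi^*\theta=dd^c\sigma$ on $\Omega$. The
function $\psi^j(t,z)=\rho(z,h+te_j)$ is plurisubharmonic, and the area density
of $\phi_{j,t}$ is $\psi^j_{z\bar z}$. Since $e_j$ is bounded and
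$h',e_j'\in L^2$, the chain rule shows that $t\mapsto\psi^j_{\bar z}$ is smooth
with values in $L^2$, and that $t\mapsto\psi^j_{z\bar z}$ is smooth with values
in $L^1$. By \eqref{hilbert}, the latter is also smooth with values in $H'$.
So $A$ and $B$ are finite and smooth in $t$.

At $t=0$ we have $\sum_j\psi^j_{t\bar t}=Q$. Hence $\cL A=\int_DQ_{z\bar z}$,
which is bounded by Lemma~\ref{frame}. Plurisubharmonicity gives
$|\psi^j_{t\bar z}|^2\leq\psi^j_{t\bar t}\,m$. Let $\widetilde Q$ be the harmonic
extension of $\tau|_{\partial D}$. As $Q\in W^{1,2}$ has the same boundary
values, $Q-\widetilde Q$ is a bounded element of $H$. The two formulas
\eqref{hilbert} now give
\begin{align*}
\tfrac12\cL B
&=\sum_j\|\psi^j_{t\bar zz}\|^2+\langle m,(Q-\widetilde Q)_{z\bar z}\rangle\\
&\leq\int_DQm-\int_D(Q-\widetilde Q)m
=\int_D\widetilde Qm\leq A(\phi)\max_M\tr_g\omega.
\end{align*}

Finally, $\phi_{j,t}'(0)=\phi'(0)+ts_j(0)$, so the first term of $F$ contributes
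$\sum\omega(s_j(0))$. By \eqref{green} and dominated convergence,
$T(\phi_{j,t})=\av_1\sigma(z,h+te_j)-\sigma(0,h(0))$. This is smooth in $t$, and
$\cL T=\av_1\sum\theta(e_j)=\av_1((\tr_g\theta)\circ\phi)\leq\max_M\tr_g\theta$.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{schwarz}]
At the maximizer $\phi$ we have $\cL F_\delta\leq0$, so
\begin{equation}\label{upper}
\sum_j\omega(s_j(0))\leq\max_M\tr_g\theta+C\delta(1+A(\phi)).
\end{equation}
The last term tends to $0$ with $\delta$. Indeed,
$\delta A(\phi)\leq\sup F-\sup F_\delta$, and $\sup F_\delta\to\sup F<\infty$
because $F_\delta$ increases pointwise to $F$.

Comparison with the constant disc gives $F_\delta(\phi)\geq0$, whence
$T(\phi)\leq R$. The function $\ell=\log\det(g(s_j,s_k))$ is bounded, vanishes
almost everywhere on $\partial D$, and satisfies
$\ell_{z\bar z}=\kappa_g(\phi')\leq\theta(\phi')$. By \eqref{green},
$-\ell(0)\leq T(\phi)\leq R$. The inequality of arithmetic and geometric means
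gives
\[
e^{-R}\leq e^{\ell(0)}
=\frac{g^n}{\omega^n}(x)\,\det\big(\omega(s_j(0),s_k(0))\big)
\leq\frac{g^n}{\omega^n}(x)\Big(\frac1n\sum_j\omega(s_j(0))\Big)^n.
\]
Take $n$-th roots, insert \eqref{upper}, and let $\delta\to0$.
\end{pf}

\section{Positivity of the canonical class}\label{S_big}

Assume \eqref{bound}. Let $t_0\geq0$ be the least number for which the class of
$\theta_0=\kappa_\omega+t_0\omega$ is pseudoeffective. Fix a nonzero smooth
function $0\leq\chi\leq1$ with compact support in $V$, and put $c=ne^{-R/n}$.

A smooth positive definite $(n-1,n-1)$-form $\Gamma$ determines a Hermitian
metric $\gamma$ by the rule $\eta\wedge\Gamma=(\tr_\gamma\eta)\,\omega^n$ for all
$(1,1)$-forms $\eta$. Put $|\Gamma|=(\omega^n/\gamma^n)^{1/n}$. This is the
$n$-th root of the determinant of a matrix depending linearly on $\Gamma$, so it
is concave and homogeneous of degree one in $\Gamma$. The same is true of
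\[
N(\Gamma)=c\int_M\chi\,|\Gamma|\,\omega^n.
\]

\begin{lemma}\label{degree}
If $\Gamma>0$ and $dd^c\Gamma=0$, then $\int_M\theta_0\wedge\Gamma\geq N(\Gamma)$.
\end{lemma}

\begin{pf}
The elliptic operator $u\mapsto\tr_\gamma dd^cu$ has index zero, and its kernel
consists of the constants by the maximum principle. Since $dd^c\Gamma=0$, its
image consists of functions with zero integral against $\omega^n$, and hence of
all such functions. We can therefore find a smooth $u$ with
\[
\tr_\gamma(\theta_0+n\,dd^cu)=b\chi|\Gamma|,\qquad
b=\frac{\int_M\theta_0\wedge\Gamma}{\int_M\chi|\Gamma|\,\omega^n}.
\]
Normalize $u$ so that its minimum on the support of $\chi$ is $0$, attained at
$x\in V$. Put $g=e^u|\Gamma|\gamma$ and $\theta=\theta_0+n\,dd^cu$. Then
$g^n=e^{nu}\omega^n$, so $\theta=\kappa_g+t_0\omega\geq\kappa_g$. Moreover,
$\tr_g\theta=b\chi e^{-u}$. Theorem~\ref{schwarz} at $x$ gives
$\max_M(b\chi e^{-u})\geq c$. Since $0\leq\chi e^{-u}\leq1$, we get $b\geq c$.
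\end{pf}

We turn this inequality into a current by the duality argument familiar from
the work of Sullivan, Harvey--Lawson and Lamari (see \cite{La}).

\begin{pf}[Proof of Theorem~\ref{big}]
Let $\mathcal E$ be the Fr\'echet space of smooth real $(n-1,n-1)$-forms. In
$\mathcal E\times\R$, consider the open convex set and the linear subspace
\[
\{(\Gamma,a)\mid\Gamma>0,\ a<N(\Gamma)\},\qquad
\Big\{\Big(\Gamma,\int_M\theta_0\wedge\Gamma\Big)\ \Big|\ dd^c\Gamma=0\Big\}.
\]
They are disjoint by Lemma~\ref{degree}. By the Hahn--Banach theorem, some closed
hyperplane contains the second and misses the first. It does not contain $(0,1)$,
since it would then contain the line $\{\omega^{n-1}\}\times\R$, which meets the
first set. So it is the graph of a real $(1,1)$-current $\Theta$. This current
agrees with $\theta_0$ on $dd^c$-closed forms, and $\Theta(\Gamma)\geq N(\Gamma)$
for all $\Gamma>0$. In particular, $\Theta\geq0$. The $(n-1,n-1)$-part of a closed
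form is $dd^c$-closed, so $\Theta-\theta_0$ vanishes on closed forms. By de Rham's
theorem, $\Theta$ is closed and cohomologous to $\theta_0$.

Multiplying $\Gamma$ by arbitrary positive functions, we see that
$\Theta\wedge\Gamma\geq c\chi|\Gamma|\omega^n$ as measures. Hence
$\Theta_{ac}\wedge\Gamma\geq c\chi|\Gamma|\omega^n$ almost everywhere,
simultaneously for a countable dense set of $\Gamma>0$, and so for all
$\Gamma>0$. At a given point, the infimum of $\tr_\gamma\Theta_{ac}$ over
$\gamma$ with $\gamma^n=\omega^n$ is $n(\Theta_{ac}^n/\omega^n)^{1/n}$. Therefore
\[
\Theta_{ac}^n\geq e^{-R}\chi^n\omega^n\quad\text{almost everywhere}.
\]
By Theorem~\ref{volume}, the class $c_1(K_M)+t_0[\omega]$ is big. It stays
pseudoeffective when $t_0$ is slightly decreased, so minimality forces $t_0=0$.
Thus $c_1(K_M)$ is big.
\end{pf}

\section{Automorphisms and the Kobayashi quotient}\label{S_aut}

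It remains to pass from large discs to the fibers $M_x$. This step is standard;
compare \cite[Theorems 4.7 and 4.8]{BKLV}, the first of which is attributed there
to Voisin.

\begin{pf}[Proof of Theorem~\ref{main}]
The automorphism group of $M$ is infinite, so $M$ is not of general type. By
Theorem~\ref{big}, the bound \eqref{bound} fails for every neighbourhood $V$ of
$x$ and every $R$. After rescaling, we obtain holomorphic maps
$\phi_k\colon D_{r_k}\to M$ with $\phi_k(0)\to x$, $|\phi_k'(0)|_\omega=1$ and
$r_k\to\infty$. This is Voisin-degeneracy at $x$.

Restrict $\phi_k$ to the disc of radius $\sqrt{r_k}$. On this disc,
\[
d_M(x,\phi_k(z))\leq d_M(x,\phi_k(0))+d_D(0,r_k^{-1/2})\longrightarrow0.
\]
The radii $\sqrt{r_k}$ still tend to infinity. By Brody's lemma \cite{Br},
reparametrizations of a subsequence of these restrictions converge locally
uniformly to a Brody curve. Since $d_M$ is continuous, this curve lies in $M_x$.

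Each ball $\{y\mid d_M(x,y)<\epsilon\}$ is path connected: a chain of discs from
$x$ of length less than $\epsilon$ gives a path inside it, made of images of
geodesic segments. The closures of these balls are nested, compact and connected.
Their intersection $M_x$ is therefore connected.
\end{pf}

\begin{remark}\label{gap}
Lemma 4.10 of \cite{BKLV} asserts that an automorphism $f$ of infinite order of a
projective manifold preserves a K\"ahler metric, provided that
$cg\leq(f^k)^*g\leq c'g$ on some domain, for a K\"ahler metric $g$ and positive
constants independent of $k$. McMullen \cite{Mc} constructed automorphisms of
rational projective surfaces with positive entropy and a Siegel disc. They satisfy
this hypothesis near the centre of the Siegel disc, but they are not isometries,
since isometries have zero entropy. Similar examples are mentioned in
\cite[Remark 4.13]{BKLV}, with the comment that they have no invariant volume
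form. Assuming such a form does not restore the lemma. Cao \cite{C} has found an
automorphism of a projective K3 surface with positive entropy and nonempty Fatou
set. On a relatively compact part of that set the derivatives of the iterates are
bounded above, and the invariant volume form then bounds them below.
\end{remark}

\end{document}
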